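\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hu}{\mathcal{H}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\stx}{\mathscr{S}}
\newcommand{\ui}{\mathrm{i}}

\begin{document}

\title[The minimal type of $k$--point Hurwitz functions]{Spherical series and the minimal type\\ of $k$--point Hurwitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A $k$--point Hurwitz function is an entire function whose derivatives of all orders are integers at $0,1,\ldots,k-1$. If such a function is transcendental, its order is at least $k$. We determine the least type that it can have at order $k$, a problem which goes back to Straus, Bieberbach and Sato. The answer is $(1!\,2!\cdots(k-1)!)^{-2/k}$, and it is attained by a continuum of functions. We use two versions of the spherical series of slice function theory. In the first one, the multiplicities at the $k$ points are slightly unequal. This produces the extremal functions, and it shows that a function of smaller type satisfies a linear differential equation. The second one is an expansion in powers of the polynomial vanishing at the $k$ points. It reduces the remaining case to a $p$--adic estimate for $E$--functions. We also treat arbitrary finite sets of integers, where the discriminant of the set plays the role of the product of factorials.
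\end{abstract}

\section{Introduction}

An entire function whose derivatives at the origin are all integers cannot grow slowly, unless it is a polynomial. By a classical result of Kakeya and P\'olya, its exponential type is at least $1$, which is the type of $e^z$. More generally, an entire function $f$ is called a \emph{$k$--point Hurwitz function} if
\[
f^{(n)}(j)\in\Z\quad\text{for all } n\in\N \text{ and } j\in\{0,1,\ldots,k-1\},
\]
where $\N=\{0,1,2,\ldots\}$. Straus \cite{St} proved that a transcendental function of this kind has order at least $k$. The function $\exp(z(z-1)\cdots(z-k+1))$ shows that order $k$ occurs. Set $M(f,r):=\max_{|z|=r}|f(z)|$ and
\[
\tau(f):=\limsup_{r\to+\infty}\frac{\log M(f,r)}{r^k}\in[0,+\infty].
\]
Let $\theta_k$ be the infimum of $\tau(f)$ over the transcendental $k$--point Hurwitz functions.
\medskip

\noindent
\textsc{Question:} \emph{What is the value of $\theta_k$? Is the infimum attained?}
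\medskip

For two points, the work of Sato and Straus \cite{SS1,SS2} gives $\theta_2=1$, together with finer estimates. Bieberbach \cite{Bi} stated that $\theta_k=1$ for every $k$. This is false: as Fridman \cite{Fr} and Sato \cite{Sa} observed, $\exp\big(\frac12z(z-1)(z-2)(z-3)\big)$ is a $4$--point Hurwitz function. Bounds for $\theta_k$ can be found in \cite{SS1,SS2,Sa}, but, as far as we know, its value has not been determined for any $k\geq3$. We refer to Waldschmidt's survey \cite{Wa1} for this history, and to \cite{Wa2} for the related problem in which only some of the derivatives are integers.

We answer the question for every $k$.

\begin{theorem}\label{thm:main}
Let $k\geq2$ and let $V_k:=1!\,2!\cdots(k-1)!$. The following assertions hold.
\begin{itemize}
\item[$(\mathrm{i})$] Every $k$--point Hurwitz function with $\tau(f)<V_k^{-2/k}$ is a polynomial.
\item[$(\mathrm{ii})$] There is a continuum of transcendental $k$--point Hurwitz functions with $\tau(f)=V_k^{-2/k}$.
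\end{itemize}
In particular, $\theta_k=V_k^{-2/k}$.
\end{theorem}

Our starting point is the spherical series, introduced by Stoppato \cite{Sto} over the quaternions and developed by Ghiloni and Perotti \cite{GP} over real alternative $^*$-algebras. In such a series, the powers of $x-y$ are replaced by the polynomials $\Delta_y(x)^m$ and $\Delta_y(x)^m(x-y)$, where $\Delta_y$ is the characteristic polynomial of $y$. Two features of this expansion matter here. Its coefficients are tied to the derivatives at the two roots of $\Delta_y$ by a triangular linear system. Moreover, its terms can be grouped into two power series in the single variable $\Delta_y$. We use both features, with a polynomial of degree $k$ in place of $\Delta_y$. In one complex variable, expansions in powers of a polynomial go back to Jacobi (see \cite{Wal}).

\textit{Fix a set $S=\{a_1,\ldots,a_k\}$ of $k\geq2$ distinct integers.} We write
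\[
P(z):=\prod_{j=1}^k(z-a_j),\quad \Delta:=\prod_{j=1}^k|P'(a_j)|,\quad \theta:=\Delta^{-1/k},\quad A:=\max_j|a_j|.
\]
Thus $\Delta$ is the discriminant of $P$. If $S=\{0,\ldots,k-1\}$, then $|P'(j)|=j!\,(k-1-j)!$, and hence $\theta=V_k^{-2/k}$.

\begin{definition}
We denote by $\Hu(S)$ the set of entire functions $f$ such that $f^{(n)}(a)\in\Z$ for all $n\in\N$ and $a\in S$. A function is called \emph{holonomic} if it satisfies a nonzero homogeneous linear differential equation whose coefficients are polynomials over $\Q$.
\end{definition}

In Sect.~\ref{sec:small} we prove that $\theta$ is a sharp threshold for every set $S$, in the following sense.

\begin{theorem}\label{thm:threshold}
The following assertions hold.
\begin{itemize}
\item[$(\mathrm{i})$] If $f\in\Hu(S)$ and $\tau(f)<\theta$, then $f$ is holonomic.
\item[$(\mathrm{ii})$] There is a continuum of transcendental $f\in\Hu(S)$ with $\tau(f)=\theta$.
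\end{itemize}
\end{theorem}

Point (ii) is obtained by rounding the coefficients of an interpolation series one at a time. This procedure is classical (cf.\ \cite{SS1,SS2}), and we claim no novelty for it. In point (i) we apply Siegel's lemma to the functions $z^lf^{(s)}$. This way of producing a differential equation is familiar from the work of Perelli and Zannier \cite{PZ} and from the arithmetic holonomy bounds of \cite{CDT}. The two points match because of the choice of multiplicities made in Lemma~\ref{lem:balance}.

It remains to deal with holonomic functions. For a prime $p$, let $v_p$ be the $p$--adic valuation, and let $m_p$ be the least number of points of $S$ in a residue class modulo $p$ which meets $S$. Define
\begin{equation}\label{eq:B}
\beta_p:=\begin{cases}0&\text{if }m_p=1\\[2pt] v_p(m_p)+\dfrac{m_p}{p-1}&\text{if }m_p\geq2\end{cases}
\qquad\text{and}\qquad B:=\prod_pp^{\beta_p}.
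\end{equation}
The product is finite, since $m_p=1$ for all large $p$. The main result of Sects.~\ref{sec:expansion} and~\ref{sec:type} is the following.

\begin{theorem}\label{thm:holonomic}
If $f\in\Hu(S)$ is transcendental and holonomic, then $\tau(f)\geq1/B$.
\end{theorem}

To prove it, we write $f=\sum_{\ell<k}z^\ell F_\ell(P)$. We show that each $F_\ell(P)$, multiplied by a suitable polynomial, belongs again to $\Hu(S)$. We then bound the denominators of the coefficients of $F_\ell$, by an argument in the spirit of Dwork's transfer principle (see \cite{DGS}). The only deep result that we use is a theorem of Andr\'e \cite{An} on the differential equations of $E$--functions.

Comparing $B$ with $\Delta^{1/k}$, we obtain Theorem~\ref{thm:main} and the next statement.

\begin{corollary}\label{cor:general}
If $m_2\notin\{2,3,4\}$ and $m_3\neq3$, then the least type of a transcendental function in $\Hu(S)$ is equal to $\theta$. For an arbitrary $S$, the infimum of these types lies between $\theta/(4\sqrt3)$ and $\theta$.
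\end{corollary}

We do not know whether the condition on $m_2$ and $m_3$ can always be dropped. For consecutive integers it can, by Theorem~\ref{thm:main}.

\section{Preliminary results}

\subsection*{Type and Taylor coefficients}
If $\Phi(z)=\sum_Nc_Nz^N$, then
\begin{equation}\label{eq:type}
\tau(\Phi)=\frac1{ek}\limsup_{N\to+\infty}N|c_N|^{k/N},
\end{equation}
and $\Phi$ is entire whenever the right-hand side is finite. Similarly, the exponential type of $\sum_ng_nw^n/n!$ is $\limsup_n|g_n|^{1/n}$ (see \cite[Chapter~2]{Bo}). Cauchy's inequalities on circles of radius $1$ give, for every entire $f$,
\begin{equation}\label{eq:cauchy}
M(z^lf^{(s)},r)\leq r^l\,s!\,M(f,r+1).
\end{equation}
By the Leibniz rule, $\Hu(S)$ is a ring. It contains $\Z[z]$ and is stable under differentiation.

\subsection*{Siegel's lemma}
Consider $E$ homogeneous linear equations in $U>E$ unknowns, with integer coefficients of absolute value at most $H$, where $H\geq1$. Then there is a nonzero integer solution whose entries have absolute value at most $(UH)^{E/(U-E)}$ (see \cite[Section~2.9]{BG}).

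\subsection*{$E$--functions}
We only need rational coefficients. An \emph{$E$--function} is a holonomic series $\sum_ng_nw^n/n!$, with $g_n\in\Q$, for which there is a constant $C$ such that both $|g_n|$ and the least common denominator of $g_0,\ldots,g_n$ are at most $C^{n+1}$. The product of an $E$--function and a polynomial in $\Q[w]$ is an $E$--function.

\begin{theorem}[Andr\'e {\cite[Th\'eor\`emes 4.2 and 4.3]{An}}]\label{thm:andre}
Every $E$--function satisfies an equation
\begin{equation}\label{eq:andre}
w^{\nu}y^{(r)}=\sum_{s=0}^{r-1}b_s(w)\,y^{(s)},
\end{equation}
where $r\geq1$, $\nu\in\N$ and $b_0,\ldots,b_{r-1}\in\Q[w]$.
\end{theorem}

The point is that $0$ is the only finite singularity of \eqref{eq:andre}. Andr\'e works over $\overline{\Q}$. One passes to $\Q$ by applying to the coefficients of the equation a $\Q$--linear map $\overline{\Q}\to\Q$ which fixes $1$.

\subsection*{The polynomials $\stx_N$}
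Let $j(0),j(1),\ldots$ be a sequence in $\{1,\ldots,k\}$ which takes each value infinitely often. Let $n_i(N)$ be the number of indices $M<N$ with $j(M)=i$. Writing $j=j(N)$, we define
\[
\stx_N(z):=\prod_{i=1}^k(z-a_i)^{n_i(N)},\qquad \lambda_N(f):=f^{(n_j(N))}(a_j).
\]
The polynomial $\stx_N$ has degree $N$. Each derivative at each point of $S$ occurs exactly once among the $\lambda_N(f)$. Moreover, $\lambda_M(\stx_N)=0$ for $M<N$, while
\begin{equation}\label{eq:d}
d_N:=\lambda_N(\stx_N)=n_j(N)!\,\prod_{i\neq j}(a_j-a_i)^{n_i(N)}\neq0.
\end{equation}
For two conjugate points taken alternately, this recipe gives the spherical polynomials and the triangular system of \cite{GP}. For $k\geq3$, taking the points cyclically is not the right choice, because the numbers $|P'(a_j)|$ are in general different. We compensate for this by changing the multiplicities by terms of order $N/\log N$.

\begin{lemma}\label{lem:balance}
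The sequence $\{j(N)\}$ can be chosen in such a way that, with $n:=N/k$,
\begin{equation}\label{eq:balance}
|d_N|=\Big(\frac{n}{e\theta}\Big)^ne^{o(n)}\quad\text{as }N\to+\infty.
\end{equation}
\end{lemma}
\begin{proof}
Define $\delta_i:=-\log\theta-\log|P'(a_i)|$. Then $\sum_i\delta_i=0$. The derivative of $x+\delta_ix/\log x$ tends to $1$ as $x\to+\infty$. Hence, for all integers $s\geq s_0$, the numbers
\[
\nu_i(s):=\lfloor s+\delta_is/\log s\rfloor
\]
are positive and nondecreasing in $s$, with bounded increments. They satisfy $\sum_i\nu_i(s)=ks+O(1)$. Choose $\{j(N)\}$ so that the vectors $(n_i(N))_i$ pass through all the vectors $(\nu_i(s))_i$ with $s\geq s_0$. Then
\[
n_i(N)=n+\delta_i\,n/\log n+O(1)\quad\text{for each }i.
\]
By Stirling's formula, $\log(n_j(N)!)=n\log n-n+\delta_jn+o(n)$. The logarithm of the absolute value of the product in \eqref{eq:d} is $n\log|P'(a_j)|+o(n)$. Adding these two expressions, we get \eqref{eq:balance}.
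\end{proof}

\textit{From now on, the sequence $\{j(N)\}$ is chosen as in Lemma~\ref{lem:balance}.}

\section{Hurwitz functions of small type}\label{sec:small}

We begin with a form of the Schwarz lemma.

\begin{lemma}\label{lem:schwarz}
Let $g$ be an entire function with $\lambda_M(g)=0$ for all $M<N$. Then
\[
|\lambda_N(g)|\leq|d_N|\,(r-A)^{-N}M(g,r)\quad\text{for each }r>A.
\]
\end{lemma}
\begin{proof}
The quotient $g_1:=g/\stx_N$ is entire, and $\lambda_N(g)=d_N\,g_1(a_{j(N)})$. Since $|\stx_N(z)|\geq(r-A)^N$ for $|z|=r$, it suffices to apply the maximum principle to $g_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let us prove (i). Fix $\sigma$ with $\tau(f)<\sigma<\theta$. Let $N_0$ be a large integer and let $L:=\lfloor N_0^{3/4}\rfloor$. The constants implied below do not depend on $N_0$. We look for integers $c_{ls}$, not all zero, such that the function
\[
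g:=\sum_{0\leq l,s<L}c_{ls}\,z^lf^{(s)}\in\Hu(S)
\]
satisfies $\lambda_M(g)=0$ for all $M<N_0$. These are $N_0$ linear equations in $L^2$ unknowns. Their coefficients $\lambda_M(z^lf^{(s)})$ are integers. By Cauchy's inequality and \eqref{eq:cauchy}, they are bounded by
\[
N_0!\,(A+1)^L\,L!\,M(f,A+2)\leq\exp\big(O(N_0\log N_0)\big).
\]
Siegel's lemma gives a nonzero solution with $|c_{ls}|\leq\exp\big(O(N_0^{1/2}\log N_0)\big)$.

We claim that $\lambda_N(g)=0$ for every $N$, provided that $N_0$ is large enough. Let $N\geq N_0$ and suppose that $\lambda_M(g)=0$ for all $M<N$. Set $n:=N/k$ and $r:=(n/\sigma)^{1/k}$. Since $\tau(f)<\sigma$ and $r$ is large, we have $M(f,r+1)\leq e^{\sigma r^k}=e^n$. Hence \eqref{eq:cauchy} gives
\[
M(g,r)\leq L^2\,\max|c_{ls}|\;r^L\,L!\;e^n\leq\exp\big(n+O(N^{3/4}\log N)\big).
\]
Furthermore,
\[
(r-A)^{-N}=r^{-N}e^{O(N/r)}=(\sigma/n)^ne^{o(n)}.
\]
Combining these estimates with Lemma~\ref{lem:schwarz} and \eqref{eq:balance}, we obtain
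\[
|\lambda_N(g)|\leq\Big(\frac n{e\theta}\Big)^n\Big(\frac\sigma n\Big)^ne^{n+o(n)}=\Big(\frac\sigma\theta\Big)^ne^{o(n)}.
\]
Here $o(n)$ is uniform in $N_0\leq N$. If $N_0$ is large, the last term is therefore smaller than $1$ for all $N\geq N_0$. Since $\lambda_N(g)$ is an integer, it vanishes, and the claim follows by induction. Thus all the derivatives of $g$ vanish at $a_1$, and $g=0$. This is a nonzero linear differential equation for $f$ with coefficients in $\Z[z]$.

Let us prove (ii). We choose real numbers $c_0,c_1,\ldots$ inductively, so that
\[
0<|c_Nd_N|\leq1\quad\text{and}\quad c_Nd_N+\sum_{M<N}c_M\lambda_N(\stx_M)\in\Z.
\]
At each step there are two possible choices. Define $f:=\sum_Nc_N\stx_N$ and $\Phi(z):=\sum_Nz^N/|d_N|$. By \eqref{eq:type} and \eqref{eq:balance}, $\Phi$ is entire and $\tau(\Phi)=\theta$. Since $|\stx_N(z)|\leq(|z|+A)^N$, the series defining $f$ converges uniformly on compact sets, and $M(f,r)\leq\Phi(r+A)$. Hence $\tau(f)\leq\theta$.

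Differentiating term by term, we see that $\lambda_N(f)$ is the integer chosen at step $N$. Therefore $f\in\Hu(S)$, and different choices give different functions. In this way we get a continuum of functions.

Only countably many elements of $\Hu(S)$ are holonomic. Indeed, there are countably many equations over $\Q[z]$, and the solutions of each of them in $\Q[[z-a_1]]$ form a finite dimensional space over $\Q$. The other functions that we have constructed are transcendental, and by (i) their type is exactly $\theta$.
\end{proof}

\section{Expansion in powers of $P$}\label{sec:expansion}

\subsection{The components of a Hurwitz function}
Define $q_0,\ldots,q_{k-1}\in\Z[\zeta]$ by
\begin{equation}\label{eq:kernel}
\frac{P(\zeta)-P(z)}{\zeta-z}=\sum_{\ell=0}^{k-1}z^\ell q_\ell(\zeta).
\end{equation}

\begin{proposition}\label{prop:expansion}
Let $f\in\Hu(S)$ be holonomic, with $\tau(f)<+\infty$. Then there exist $E$--functions $F_0,\ldots,F_{k-1}$, of exponential type at most $\tau(f)$, such that
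\begin{equation}\label{eq:expansion}
f(z)=\sum_{\ell=0}^{k-1}z^\ell F_\ell(P(z))\quad\text{for each }z\in\C.
\end{equation}
\end{proposition}
\begin{proof}
For $w\in\C$, let $r(w):=A+(|w|+1)^{1/k}$. If $|\zeta|\geq r(w)$, then $|P(\zeta)-w|\geq1$. Hence the integral
\begin{equation}\label{eq:F}
F_\ell(w):=\frac1{2\pi\ui}\int_{|\zeta|=r}\frac{f(\zeta)q_\ell(\zeta)}{P(\zeta)-w}\,d\zeta
\end{equation}
does not depend on $r\geq r(w)$, and it defines an entire function. Equality \eqref{eq:expansion} follows from \eqref{eq:kernel} and the Cauchy formula. Taking $r=r(w)$, we get $|F_\ell(w)|\leq r\,M(q_\ell,r)M(f,r)$. Since $r(w)^k/|w|\to1$ as $w\to\infty$, the exponential type of $F_\ell$ is at most $\tau(f)$.

Let us bound the denominators. By \eqref{eq:F},
\[
\frac{F_\ell^{(n)}(0)}{n!}=\sum_{j=1}^k\operatorname{Res}_{\zeta=a_j}\frac{f(\zeta)q_\ell(\zeta)}{P(\zeta)^{n+1}}.
\]
Write $P(a_j+t)=t\,(c+tR(t))$, where $R\in\Z[t]$ and $c=P'(a_j)$ divides $\Delta$. The residue at $a_j$ is the coefficient of $t^n$ in
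\[
(fq_\ell)(a_j+t)\,(c+tR(t))^{-n-1}.
\]
Up to order $n$, the coefficients of the first factor lie in $\frac1{n!}\Z$, and those of the second one lie in $c^{-2n-1}\Z$. It follows that $\Delta^{2n+1}F_\ell^{(n)}(0)\in\Z$ for each $n\in\N$.

It remains to show that $F_\ell$ is holonomic. For $w$ near $0$, let $z_j=z_j(w)$ be the solution of $P(z)=w$ near $a_j$. By the residue theorem,
\[
F_\ell(w)=\sum_{j=1}^k\frac{q_\ell(z_j)}{P'(z_j)}\,f(z_j).
\]
The field $K:=\Q(w,z_1,\ldots,z_k)$ is a finite extension of $\Q(w)$, and it is stable under $d/dw$. Since $f$ is holonomic, the $K$--span of the germs $f^{(s)}(z_j)$, with $s\in\N$ and $1\leq j\leq k$, has finite dimension over $K$, and hence over $\Q(w)$. This span contains all the derivatives of $F_\ell$. They are therefore linearly dependent over $\Q(w)$.
\end{proof}

\subsection{Recovering the components from the derivatives}
The denominators $\Delta^{2n+1}$ are much too large for our purposes. To improve them, we show that the components in \eqref{eq:expansion} inherit the Hurwitz property of $f$.

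\begin{proposition}\label{prop:descent}
In the situation of Proposition~\ref{prop:expansion}, for each $\ell$ there is a nonzero polynomial $Q\in\Z[w]$ such that $(QF_\ell)\circ P\in\Hu(S)$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:andre}, each $F_\ell$ satisfies an equation $(\mathrm{E}_\ell)$ of the form \eqref{eq:andre}, of some order $r_\ell$. Let $r:=\sum_\ell r_\ell$. Fix $z_0\in\C\setminus S$. Let $W$ be the complex vector space of the tuples $y=(y_0,\ldots,y_{k-1})$, where $y_\ell$ is a solution of $(\mathrm{E}_\ell)$ near $P(z_0)\neq0$. Its dimension is $r$. For $y\in W$ and $z$ near $z_0$, define
\[
\varphi_y(z):=\sum_{\ell=0}^{k-1}z^\ell y_\ell(P(z)).
\]

We claim that the linear map $y\mapsto\varphi_y$ is injective. The equations $(\mathrm{E}_\ell)$ have no singular points in $\C\setminus\{0\}$. Hence, after choosing a logarithm of $P(z_0)$, we can write $y_\ell(e^\xi)=\eta_\ell(\xi)$ with $\eta_\ell$ entire. Consider the Riemann surface
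\[
X:=\{(z,\xi)\in\C^2\;|\;P(z)=e^\xi\}.
\]
It is a covering of $\C\setminus S$, whose fibres are cosets of $2\pi\ui\Z$. Since $a_1$ is a simple zero of $P$, a loop around $a_1$ changes $\xi$ by $2\pi\ui$. Thus $X$ is connected. If $\varphi_y=0$, then $\sum_\ell z^\ell\eta_\ell(\xi)$ vanishes on a non--empty open subset of $X$, and hence on all of $X$. Now fix $\xi$ such that $e^\xi$ is not a critical value of $P$. The polynomial $\sum_\ell z^\ell\eta_\ell(\xi)$ has degree less than $k$, and it vanishes at $k$ distinct points. Therefore all the $\eta_\ell(\xi)$ are zero, and $y=0$. The claim is proved.

Let $Y_y(w)$ be the column vector with the $r$ entries $y_\ell^{(s)}(w)$, where $0\leq\ell<k$ and $0\leq s<r_\ell$. Differentiate $\varphi_y$ repeatedly, and use the equations $(\mathrm{E}_\ell)$ to eliminate the higher derivatives. We obtain an $r\times r$ matrix $T(z)$ over $\Q(z)$, independent of $y$, such that
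\begin{equation}\label{eq:T}
\big(\varphi_y,\varphi_y',\ldots,\varphi_y^{(r-1)}\big)^{\mathsf t}=T(z)\,Y_y(P(z)).
\end{equation}
Let $y$ run through a basis of $W$. By the claim, the $r$ holomorphic functions $\varphi_y$ are linearly independent. Hence their Wronskian is not identically zero, and \eqref{eq:T} shows that $\det T\neq0$.

We now apply \eqref{eq:T} to $y=(F_0,\ldots,F_{k-1})$, for which $\varphi_y=f$. Inverting $T$ and clearing denominators, we find a nonzero $q\in\Z[z]$ such that
\[
q\cdot(F_\ell\circ P)\in\sum_{s<r}\Z[z]\,f^{(s)}\subset\Hu(S).
\]
The powers of $P$ are linearly dependent over $\Q$ modulo $q$. Hence $q$ divides $Q\circ P$ in $\Q[z]$ for some nonzero $Q\in\Z[w]$. After multiplying $Q$ by a positive integer, we may assume that the quotient lies in $\Z[z]$. Then $(QF_\ell)\circ P\in\Hu(S)$.
\end{proof}

\section{The minimal type}\label{sec:type}

\subsection{Denominators}
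We write $|\cdot|_p$ for the $p$--adic absolute value, with $|p|_p=1/p$.

\begin{lemma}\label{lem:padic}
Let $G(w)=\sum_ng_nw^n/n!$ be an $E$--function such that $G\circ P\in\Hu(S)$. Let $p$ be a prime and let $a\in S$. The following assertions hold.
\begin{itemize}
\item[$(\mathrm{i})$] If $|P^{(s)}(a)|_p\leq|P'(a)|_p$ for all $s\geq1$, then $|g_n|_p\leq|P'(a)|_p^{-n}$ for each $n\in\N$.
\item[$(\mathrm{ii})$] Let $m$ be the number of points of $S$ congruent to $a$ modulo $p$, including $a$. Then there is a constant $C$ such that
\[
|g_n|_p\leq C\,p^{\,n\left(v_p(m)+m/(p-1)\right)}\quad\text{for each }n\in\N.
\]
\end{itemize}
\end{lemma}
\begin{proof}
We expand all functions in the variable $t:=z-a$. Define $h_n:=G^{(n)}\circ P\in\Q[[t]]$. The constant term of $h_n$ is $g_n$, and
\begin{equation}\label{eq:h}
h_n'=P'h_{n+1}.
\end{equation}

Let us prove (i). Let $\mathcal R$ be the ring of the series in $\Q[[t]]$ whose derivatives at $t=0$ are all $p$--integral. It is stable under differentiation, and it contains $h_0$. Set $c:=P'(a)$. By hypothesis, $P'/c$ belongs to $\mathcal R$, and its constant term is $1$. Applying the Leibniz rule to $(P'/c)(c/P')=1$, we see by induction that $c/P'\in\mathcal R$. By \eqref{eq:h}, $c^{n+1}h_{n+1}=(c/P')(c^nh_n)'$. Hence $c^nh_n\in\mathcal R$ for all $n$, which gives (i).

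Let us prove (ii). Set $\rho:=p^{-1/(p-1)}$. For $u=\sum_l\gamma_lt^l\in\Q[[t]]$, define $\|u\|:=\sup_l|\gamma_l|_p\,\rho^l$. Let $\Bd$ be the $\Q[t]$--module of the series with $\|u\|<+\infty$. The norm is ultrametric, and
\begin{equation}\label{eq:norm}
\|u'\|\leq\|u\|/\rho,\qquad\|qu\|=\|q\|\,\|u\|\qquad\text{for }u\in\Bd,\ q\in\Q[t].
\end{equation}
The last equality follows from Gauss's lemma for the radii smaller than $\rho$, by passing to the limit. Since $|l!|_p\geq\rho^l$, we have $h_0\in\Bd$. Equation \eqref{eq:h} implies that, for each $e\in\N$,
\begin{equation}\label{eq:step}
(P')^{e+2}h_{n+1}=P'\,\big((P')^eh_n\big)'-e\,P''\,(P')^eh_n.
\end{equation}
By induction, it follows that
\begin{equation}\label{eq:crude}
(P')^{2n}h_n\in\Bd\quad\text{for each }n\in\N.
\end{equation}

The differential equation of $G$ allows us to replace the exponent $2n$ by a constant. Let $G$ satisfy an equation \eqref{eq:andre} of order $r$, and define $u_n:=(P')^{2r}h_n$. By \eqref{eq:andre}, each $G^{(n)}$ is a combination of $G,\ldots,G^{(r-1)}$ with coefficients in $\Q[w,1/w]$. By \eqref{eq:crude}, $u_0,\ldots,u_{r-1}$ belong to $\Bd$. Hence, for each $n$, there is an exponent $N$ such that $P^Nu_n\in\Bd$. On the other hand, $(P')^{2n}u_n\in\Bd$, again by \eqref{eq:crude}. The polynomials $P^N$ and $(P')^{2n}$ are coprime in $\Q[t]$. Thus B\'ezout's identity gives $u_n\in\Bd$ for every $n$.

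We can now take norms in \eqref{eq:step} with $e=2r$. By \eqref{eq:norm},
\[
\|P'\|^2\,\|u_{n+1}\|\leq\|P'\|\,\|u_n\|/\rho.
\]
Therefore $\|u_n\|\leq\|u_0\|\,(\rho\|P'\|)^{-n}$. Modulo $p$, the polynomial $P(a+t)$ vanishes at $t=0$ to order exactly $m$. Its coefficient of $t^m$ is then a $p$--adic unit, and hence
\[
\rho\,\|P'\|\geq|m|_p\,\rho^m=p^{-v_p(m)-m/(p-1)}.
\]
Since the constant term of $u_n$ is $P'(a)^{2r}g_n$, point (ii) follows.
\end{proof}

We can now bound the type of a holonomic Hurwitz function from below.

\begin{proof}[Proof of Theorem~\ref{thm:holonomic}]
We may assume that $\tau(f)<+\infty$. Since $f$ is transcendental, some component $F_\ell$ in \eqref{eq:expansion} is not a polynomial. Let $Q$ be given by Proposition~\ref{prop:descent}, and define $G:=QF_\ell=\sum_ng_nw^n/n!$. Then $G$ is an $E$--function of exponential type at most $\tau(f)$, infinitely many $g_n$ are nonzero, and $G\circ P\in\Hu(S)$.

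For each prime $p$, choose $a\in S$ in a residue class containing exactly $m_p$ points of $S$. If $m_p=1$, then $P'(a)$ is a $p$--adic unit, and Lemma~\ref{lem:padic}(i) gives $|g_n|_p\leq1$. For the finitely many remaining primes, Lemma~\ref{lem:padic}(ii) gives $|g_n|_p\leq C_p\,p^{n\beta_p}$. By the product formula, there is a constant $C>0$ such that
\[
|g_n|=\prod_p|g_n|_p^{-1}\geq C^{-1}B^{-n}\quad\text{whenever }g_n\neq0.
\]
Hence $\tau(f)\geq\limsup_n|g_n|^{1/n}\geq1/B$.
\end{proof}

\begin{remark}\label{rem:four}
Let $S=\{0,1,2,3\}$. Then $m_p=1$ for every odd prime $p$. Moreover, $P'(1)=2$, and $P^{(s)}(1)$ is divisible by $s!$, hence even, for each $s\geq2$. In the preceding proof we can thus use Lemma~\ref{lem:padic}(i) also for $p=2$, with $a=1$. It gives $|g_n|_2\leq2^n$. Therefore every transcendental holonomic $4$--point Hurwitz function satisfies $\tau(f)\geq1/2$.
\end{remark}

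\subsection{Comparison with the discriminant}

\begin{lemma}\label{lem:compare}
We have $\beta_p\leq v_p(\Delta)/k$, except possibly when $(p,m_p)$ is one of the pairs $(2,2)$, $(2,3)$, $(2,4)$, $(3,3)$. In these cases, $\beta_p-v_p(\Delta)/k$ is at most $2$ if $p=2$, and at most $1/2$ if $p=3$.
\end{lemma}
\begin{proof}
We may assume that $m:=m_p\geq2$. For $e\in\N$, let $N_e$ be the number of ordered pairs of distinct points of $S$ which are congruent modulo $p^{e+1}$. Then $v_p(\Delta)=\sum_eN_e$. Consider a class modulo $p$ containing $c\geq m$ points of $S$. It splits into $p^e$ classes modulo $p^{e+1}$. By the Cauchy--Schwarz inequality, its contribution to $N_e$ is at least $c^2/p^e-c\geq c\,(m/p^e-1)$. Summing over the classes which meet $S$, we obtain
\begin{equation}\label{eq:mu}
\frac{v_p(\Delta)}k\geq\sum_{e\in\N}\max\Big\{\frac m{p^e}-1,\,0\Big\}.
\end{equation}

Let $p$ be odd. If $p\nmid m$, then $\beta_p\leq m/2\leq m-1$. If $m\geq5$, then $\beta_p\leq\log_3m+m/2\leq m-1$. In both cases \eqref{eq:mu} gives the assertion. The only remaining case is $p=m=3$, where $\beta_3=5/2$ and the right-hand side of \eqref{eq:mu} is $2$.

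Let $p=2$, so that $\beta_2=v_2(m)+m$. If $m\geq5$, the right-hand side of \eqref{eq:mu} is at least $7m/4-3$. We then need $v_2(m)\leq3m/4-3$. This is immediate for $m=5,6,7$, and for $m\geq8$ it follows from $\log_2m\leq3m/4-3$. For $m=2,3,4$, the values of $\beta_2$ are $3,3,6$, and those of the right-hand side of \eqref{eq:mu} are $1,5/2,4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
By Theorems~\ref{thm:threshold}(i) and \ref{thm:holonomic}, every transcendental $f\in\Hu(S)$ satisfies
\begin{equation}\label{eq:min}
\tau(f)\geq\min\{\theta,1/B\}.
\end{equation}
By Lemma~\ref{lem:compare}, $B\leq4\sqrt3\,\Delta^{1/k}$ for every $S$, and $B\leq\Delta^{1/k}$ if $m_2\notin\{2,3,4\}$ and $m_3\neq3$. Together with Theorem~\ref{thm:threshold}(ii), this proves both statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S=\{0,\ldots,k-1\}$, so that $\theta=V_k^{-2/k}$. Point (ii) is a special case of Theorem~\ref{thm:threshold}(ii).

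Let us prove (i). We have $m_p=\max\{\lfloor k/p\rfloor,1\}$. If $k\leq3$ or $k\geq12$, then Corollary~\ref{cor:general} applies. If $k=4$, then $\theta=12^{-1/2}<1/2$, and the assertion follows from Theorem~\ref{thm:threshold}(i) and Remark~\ref{rem:four}. For $5\leq k\leq11$, formula \eqref{eq:B} gives the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l}
k&(m_2,m_3,m_5)&B&V_k^{2/k}\\ \hline
5&(2,1,1)&2^3=8&>9\\
6&(3,2,1)&2^3\cdot3=24&>32\\
7&(3,2,1)&2^3\cdot3=24&>129\\
8&(4,2,1)&2^6\cdot3=192&>590\\
9&(4,3,1)&2^6\cdot3^{5/2}<1000&>3000\\
10&(5,3,2)&2^5\cdot3^{5/2}\cdot5^{1/2}<1200&>17000\\
11&(5,3,2)&2^5\cdot3^{5/2}\cdot5^{1/2}<1200&>100000
\end{array}
\]
In each row $B<V_k^{2/k}$, and \eqref{eq:min} completes the proof.
\end{proof}

\begin{example}
For $k=3$ we have $\theta_3=2^{-2/3}$ and $B=1$. Thus Bieberbach's statement fails already for three points, although it is true for holonomic functions, where $\exp(z(z-1)(z-2))$ is extremal. For $k=4$ we have $\theta_4=12^{-1/2}$. By Remark~\ref{rem:four}, the example of Fridman and Sato has the least type among the transcendental holonomic $4$--point Hurwitz functions.
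\end{example}

\begin{remark}
For large $k$, holonomic functions are far from being extremal. Indeed, for $S=\{0,\ldots,k-1\}$, formula \eqref{eq:B} gives
\[
\log B\leq\sum_{p\leq k}\Big(\log\frac kp+\frac{k\log p}{p(p-1)}\Big)=O(k),
\]
whereas $\log(1/\theta_k)\sim k\log k$. In particular, no choice of a polynomial $R\in\Q[z]$ makes $e^{R}$ a transcendental $k$--point Hurwitz function of type $\theta_k$ when $k$ is large.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} Y.~Andr\'e, \emph{S\'eries Gevrey de type arithm\'etique, I. Th\'eor\`emes de puret\'e et de dualit\'e}, Ann. of Math. (2) \textbf{151} (2000), 705--740.

\bibitem{Bi} L.~Bieberbach, \emph{\"Uber einen Satz P\'olyascher Art}, Arch. Math. \textbf{4} (1953), 23--27.

\bibitem{Bo} R.~P.~Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

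\bibitem{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$}, arXiv:2408.15403.

\bibitem{DGS} B.~Dwork, G.~Gerotto and F.~J.~Sullivan, \emph{An Introduction to $G$-Functions}, Princeton University Press, 1994.

\bibitem{Fr} G.~A.~Fridman, \emph{Entire integer-valued functions}, Mat. Sb. \textbf{75} (1968), 417--431.

\bibitem{GP} R.~Ghiloni and A.~Perotti, \emph{Power and spherical series over real alternative $^*$-algebras}, Indiana Univ. Math. J. \textbf{63} (2014), 495--532.

\bibitem{PZ} A.~Perelli and U.~Zannier, \emph{On recurrent mod $p$ sequences}, J. Reine Angew. Math. \textbf{348} (1984), 135--146.

\bibitem{Sa} D.~Sato, \emph{On the type of highly integer valued entire functions}, J. Reine Angew. Math. \textbf{248} (1971), 1--11.

\bibitem{SS1} D.~Sato and E.~G.~Straus, \emph{Rate of growth of Hurwitz entire functions and integer valued entire functions}, Bull. Amer. Math. Soc. \textbf{70} (1964), 303--307.

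\bibitem{SS2} D.~Sato and E.~G.~Straus, \emph{On the rate of growth of Hurwitz functions of a complex or $p$-adic variable}, J. Math. Soc. Japan \textbf{17} (1965), 17--29.

\bibitem{Sto} C.~Stoppato, \emph{A new series expansion for slice regular functions}, Adv. Math. \textbf{231} (2012), 1401--1416.

\bibitem{St} E.~G.~Straus, \emph{On entire functions with algebraic derivatives at certain algebraic points}, Ann. of Math. (2) \textbf{52} (1950), 188--198.

\bibitem{Wa1} M.~Waldschmidt, \emph{Integer-valued functions, Hurwitz functions and related topics: a survey}, arXiv:2002.01223.

\bibitem{Wa2} M.~Waldschmidt, \emph{On transcendental entire functions with infinitely many derivatives taking integer values at several points}, arXiv:1912.00174.

\bibitem{Wal} J.~L.~Walsh, \emph{Interpolation and Approximation by Rational Functions in the Complex Domain}, Amer. Math. Soc. Colloq. Publ. \textbf{20}, 1935.

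\end{thebibliography}

\end{document}
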